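\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title[Color Frequencies of Exchangeable Markov Processes]{Color Frequencies of
Exchangeable Markov Processes on $[k]^{\N}$: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Crane and Lalley asserts that the color frequencies of an
exchangeable Markov process on $[k]^{\N}$ with cadlag paths exist at all times,
form a cadlag Markov process, and have locally bounded variation. The last
assertion is false for every $k\geq3$. We give a counterexample, together with a
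short proof of all the other assertions and of the full theorem for $k\leq2$.
For general $k$, bounded variation can fail only where two frequencies vanish at
once. The reason is that, wherever a frequency stays away from zero, it is
locally a product of two monotone functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider Markov processes $(X_t)_{t\geq0}$ of $k$-colorings of $\N$ whose
dynamics do not depend on how the sites are labeled, and in which each site
changes color finitely often in bounded time. The main theorem of Crane and
Lalley \cite[Theorem~2.8]{CL} makes three assertions about such a process:
\begin{enumerate}
\item[(1)] almost surely, the vector $Y_t$ of limiting color frequencies exists
for all $t\geq0$;
\item[(2)] $(Y_t)_{t\geq0}$ is Markov and has cadlag paths;
\item[(3)] its paths have locally bounded variation in the $L^1$ metric.
\end{enumerate}
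The Feller case had been described by Crane \cite{Crane14}. \v{C}ern\'y and
Klimovsky \cite{CK} later proved analogues of (1) and (2) for exchangeable
arrays. Analogues of (3) for graph-valued processes are stated by Crane
\cite{Crane16} and Nam \cite{Nam}.

The purpose of this paper is to give a simple proof of this theorem to the
extent that it is true. \emph{It cannot be proved as stated: assertion} (3)
\emph{is false for every $k\geq3$.} We know of no earlier counterexample. We
prove (1) and (2) for all $k$, and (3) for $k\leq2$, so that in the two-color
case the theorem is recovered at full strength. For $k\geq3$ we prove (3) on
every compact time interval on which no two frequencies vanish together, left
limits included; in the counterexample this condition fails at just one point of
$[0,1]$, apart from the times at which a color is simply absent. We also recover
the de Finetti-type representation \cite[Theorem~2.13]{CL}. The converse
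construction \cite[Theorem~2.14]{CL} is not considered here.

The proof has three steps. The Glivenko--Cantelli theorem, applied to the times
at which a site enters and leaves a color, gives the frequencies. Exchanging the
futures of two sites of equal color shows that the law of one site, given the
exchangeable $\sigma$-algebra, is Markov. Finally, this Markov property, applied
to the event that a site keeps its color throughout an interval, writes the
frequency of that color as a product of two monotone functions. We need no
discrete-time theory, no analysis of fixed discontinuities, and no estimates of
mass transfer along partitions.

Several ingredients are borrowed. Applying de Finetti's theorem to whole paths,
and the argument for the Markov property of $Y$, come from \cite{CL}. The
derivation of the cadlag property is that of \cite{CK}. The uniform law of large
numbers in Section~\ref{ssec:freq} is a case of a theorem of Ranga Rao
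\cite{Rao}, which we prove directly. The exchange of futures is akin to the
block switches of Diaconis and Freedman \cite{DF}. The multiplicativity of
holding probabilities is classical in the theory of inhomogeneous chains, whose
regularity was studied by Dobrushin \cite{Dob}.

Section~\ref{sec:main} contains the definitions, the counterexample and the
statements of the results. The proofs occupy Sections~\ref{sec:directing}
and~\ref{sec:bv}. Section~\ref{sec:feller} records that (3) holds for all $k$ in
the Feller case.

\medskip\noindent
\textbf{Notation.} As in \cite{CL}, $X^i_t$ is the color of site $i$ at time $t$,
and $X^i$ is the whole path of that site. We write $\Delta_k$ for the set of
probability vectors on $[k]=\{1,\dots,k\}$, with vertices $e_1,\dots,e_k$, and
$\F_t=\sigma(X_s:s\leq t)$. All $\sigma$-algebras on the underlying probability
space include the null sets. The left limit of a path at time $0$ is its value
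there.

\section{Main Results}\label{sec:main}

\subsection{Exchangeability}
Permutations $\sigma$ of $\N$ are always assumed to move only finitely many
sites. They act on colorings by $(\sigma x)^i=x^{\sigma(i)}$.

\begin{defn}\label{def:exch}
A time-homogeneous Markov process $(X_t)_{t\geq0}$ on $[k]^{\N}$ with transition
kernels $p_t$ is \emph{exchangeable} if, for each permutation $\sigma$, the
colorings $\sigma X_0$ and $X_0$ have the same law and
\begin{equation}\label{eq:kernel}
 p_t(\sigma x,\sigma A)=p_t(x,A)\qquad\text{for all $t$, $x$ and Borel $A$.}
\end{equation}
It has \emph{cadlag paths} if every $X^i$ is right-continuous and has finitely
many jumps in each bounded interval.
\end{defn}

This is the setting of \cite{CL}. We denote by $\E$ the exchangeable
$\sigma$-algebra of the sequence $(X^i)_{i\in\N}$, and by $\E_{\{s,t\}}$ that of
the sequence $(X^i_s,X^i_t)_{i\in\N}$. The color frequencies are
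\begin{equation}\label{eq:freq}
 Y^a_t=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\one\{X^i_t=a\},\qquad a\in[k].
\end{equation}

\subsection{Example: Failure of Bounded Variation}
In the following process, color $3$ means ``dead.'' Sites die at independent
uniform times in $(0,1)$, while the survivors alternate in unison between colors
$1$ and $2$, faster and faster. The proportion of dead sites serves as a clock,
which makes the process time-homogeneous.

\begin{example}\label{ex:counter}
Let $k\geq3$ and $t_n=n/(n+1)$ for $n\geq1$. Let $\nu(s,t)$ be the number of $n$
with $s<t_n\leq t$, and let $\rho:[k]\to[k]$ interchange $1$ and $2$ and fix the
other colors. For $x\in[k]^{\N}$ set
\[
 u(x)=\liminf_{n\to\infty}\frac1n\sum_{i=1}^n\one\{x^i=3\}.
\]
If $u(x)=1$, the process started at $x$ stays there. If $u=u(x)<1$, take
independent random variables $V_i$, uniform on $(u,1)$, and put
\begin{equation}\label{eq:rule}
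 X^i_t=\begin{cases}
 \rho^{\nu(u,u+t)}(x^i)&\text{if } u+t<V_i,\\
 3&\text{if } u+t\geq V_i.
 \end{cases}
\end{equation}
Let $p_t(x,\cdot)$ be the law of $X_t$. This is a Borel kernel, and it satisfies
\eqref{eq:kernel} because $u(\sigma x)=u(x)$. The paths are cadlag because only
finitely many $t_n$ precede $V_i<1$.

We check the Markov property for every starting point with $u<1$. If $u+t\geq1$,
then all sites are dead from time $t$ on, as the rule prescribes. Suppose that
$u+t<1$. The sites alive in $x$ survive to time $t$ independently, each with
probability $c=(1-u-t)/(1-u)$. By the strong law of large numbers, the number of
survivors among the first $n$ sites is $c$ times the number initially alive, up
to an error $o(n)$. Hence $1-u(X_t)=c(1-u)$, that is, $u(X_t)=u+t$ almost
surely. Given $\F_t$, the variables $V_i$ of the survivors are independent and
uniform on $(u+t,1)$, and
\[
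 \nu(u,u+t+r)=\nu(u,u+t)+\nu(u+t,u+t+r)\qquad\text{when } u+t+r<1.
\]
The conditional law of the future is therefore given by \eqref{eq:rule} with
$X_t$ in place of $x$. Thus $X$ is a time-homogeneous Markov process with kernels
$p_t$.

Now start from $X_0=(1,1,\dots)$, so that all the conditions of
Definition~\ref{def:exch} hold. By the Glivenko--Cantelli theorem, almost surely
\[
 Y_t=(1-t)\,e_{\rho^{\nu(0,t)}(1)}+t\,e_3\qquad\text{for all } 0\leq t<1.
\]
The variation of $Y$ on $[0,1]$ is at least the sum of its jumps, which is
\[
 \sum_{n\geq1}\|Y_{t_n}-Y_{t_n-}\|_1=\sum_{n\geq1}\frac{2}{n+1}=\infty .
\]
\end{example}

\begin{rmk}\label{rmk:gap}
The faulty step in \cite{CL} is in the proof of Proposition~5.1 for general $k$.
There the probability that a site does not jump in an interval is bounded by
$\prod_j(1-\gamma_j)$, where $\gamma_j$ is the probability that it has a given
color at the start of the $j$th subinterval and another color at the end. These
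events can be strongly dependent. In Example~\ref{ex:counter}, take color $1$
and short subintervals of $(s,1)$ around the $t_n$ with $n$ odd. Then
$\sum_j\gamma_j=\infty$, so the products tend to $0$, yet a site has no jump in
$(s,1)$ with probability $s$.

The example also shows that the average number of jumps per site can be infinite
although every site jumps finitely often. So the averaging argument of
\cite[Proposition~3.2]{Nam} cannot be used to rescue (3).
\end{rmk}

\subsection{Projection to the Simplex}
The trouble in Example~\ref{ex:counter} occurs as $t\uparrow1$, when two
frequencies tend to zero together. Our main result shows that this is the only
way in which bounded variation can be lost.

\begin{thm}\label{thm:main}
Let $(X_t)_{t\geq0}$ be an exchangeable Markov process on $[k]^{\N}$ with cadlag
paths.
\begin{enumerate}
\item[(a)] Almost surely, the limits \eqref{eq:freq} exist for all $t\geq0$,
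uniformly on bounded intervals, and $t\mapsto Y_t$ is a cadlag path in
$\Delta_k$.
\item[(b)] $(Y_t)_{t\geq0}$ is a time-homogeneous Markov process.
\item[(c)] Almost surely, $Y$ has bounded variation on every compact interval $I$
such that none of the vectors $Y_t$, $Y_{t-}$ with $t\in I$ has two zero entries.
In particular, if $k\leq2$ then $Y$ has locally bounded variation.
\item[(d)] Almost surely, $t\mapsto(Y^a_t-\varepsilon)^+$ has locally bounded
variation for every $a\in[k]$ and every $\varepsilon>0$.
\item[(e)] Almost surely, every nonempty open time interval contains a nonempty
open interval on which $Y$ has bounded variation.
\end{enumerate}
\end{thm}

\begin{rmk}
The truncation in (d) cannot be replaced by any milder damping near zero. Let
$\phi:[0,1]\to[0,\infty)$ be nondecreasing, with $\phi(0)=0$ and $\phi(v)>0$ for
$v>0$. Example~\ref{ex:counter} works for any strictly increasing sequence of
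positive times $t_n\to1$, and we can choose one with
$\sum_n\phi(1-t_n)=\infty$. Then $\phi(Y^1)$ has infinite variation on $[0,1]$.
Similarly, the choice $t_n=1-1/\log(n+2)$ gives $Y$ infinite $p$-variation for
every finite $p$.
\end{rmk}

The representation theorem of \cite{CL} needs no correction, and it falls out of
the same argument.

\begin{thm}\label{thm:semigroup}
In the setting of Theorem~\ref{thm:main} there are random stochastic matrices
$(Q_{s,t})_{0\leq s\leq t}$, with $Q_{s,t}$ measurable with respect to
$\E_{\{s,t\}}$, such that almost surely
\[
 Y_sQ_{s,t}=Y_t\quad\text{and}\quad Q_{r,t}=Q_{r,s}Q_{s,t}
 \qquad\text{for all } r\leq s\leq t.
\]
Given $\E$, the paths $X^1,X^2,\dots$ are independent copies of a
time-inhomogeneous Markov chain on $[k]$ with transition matrices $Q_{s,t}$.
\end{thm}

\section{The Directing Measure}\label{sec:directing}

From now on $X$ is as in Theorem~\ref{thm:main}. Let $\W$ be the standard Borel
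space of cadlag paths $w:[0,\infty)\to[k]$, with the $\sigma$-algebra generated
by the evaluations $w\mapsto w_t$. We use two classical facts about
exchangeability; see \cite{HS} and \cite[Chapter~1]{Kal}.
\begin{itemize}
\item \emph{De Finetti's theorem.} An exchangeable sequence in a standard Borel
space is conditionally i.i.d.\ with law $\Theta$, given a random probability
measure $\Theta$ that generates its exchangeable $\sigma$-algebra up to null
sets.
\item \emph{The Hewitt--Savage law.} A permutation-invariant measurable real
function of an i.i.d.\ sequence is almost surely constant.
\end{itemize}

Write $P_x$ for the finite-dimensional distributions determined by the kernels
$p_t$ and the starting point $x$. By \eqref{eq:kernel} and the Markov property,
\begin{equation}\label{eq:future}
 \text{the conditional law of $(\sigma X_{t+r})_{r\geq0}$ given $\F_t$ is }
 P_{\sigma X_t}.
\end{equation}
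Taking $t=0$, we see that $X^1,X^2,\dots$ is an exchangeable sequence in $\W$.
Let $\Theta$ be its directing measure, as provided by de Finetti's theorem. For
each measurable $A\subseteq\W$, the strong law gives
$\Theta(A)=\lim_n n^{-1}\sum_{i\leq n}\one\{X^i\in A\}$ almost surely. In
particular, $\Theta$ is almost surely a measurable function of $X^3,X^4,\dots$.
We \emph{define}
\[
 Y^a_t=\Theta\{w_t=a\},
\]
and show first that this agrees with \eqref{eq:freq}.

\subsection{Existence of the frequencies}\label{ssec:freq}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Clearly $Y_t\in\Delta_k$. By bounded convergence $Y$ is cadlag, with
$Y^a_{t-}=\Theta\{w_{t-}=a\}$.

Condition on $\Theta$, and let $\Theta_n$ be the empirical distribution of the
i.i.d.\ paths $X^1,\dots,X^n$. Fix a color $a$ and $T<\infty$. For $w\in\W$ let
$[\alpha_j,\beta_j)$, $j=1,2,\dots$, be the successive maximal intervals on
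which $w=a$, with $\alpha_j=\beta_j=\infty$ if there are fewer than $j$ of them.
For all $t\leq T$ and all $m$,
\[
 0\leq\one\{w_t=a\}-\sum_{j=1}^m
 \bigl(\one\{\alpha_j\leq t\}-\one\{\beta_j\leq t\}\bigr)
 \leq\one\{\alpha_{m+1}\leq T\}.
\]
Integrate this against $\Theta_n$ and against $\Theta$. By the
Glivenko--Cantelli theorem, the empirical distribution functions of each
$\alpha_j$ and each $\beta_j$ converge uniformly. So almost surely, for every
$m$,
\[
 \limsup_{n\to\infty}\,\sup_{t\leq T}\bigl|\Theta_n\{w_t=a\}-Y^a_t\bigr|
 \leq\Theta\{\alpha_{m+1}\leq T\}.
\]
The right side tends to $0$ as $m\to\infty$, because $\alpha_m\to\infty$ for
every cadlag path. Let $T$ run through the integers to finish.
\end{proof}

\subsection{The Markov property of the projection}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\pi(x)$ be the frequency vector of $x$ when it exists, and $e_1$ otherwise,
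so that $Y_t=\pi(X_t)$. For a Borel set $H\subseteq\Delta_k$, the function
$g(x)=p_r(x,\pi^{-1}H)$ is permutation-invariant by \eqref{eq:kernel}. By the
Hewitt--Savage law, for each $y\in\Delta_k$ it is $y^{\otimes\N}$-almost surely
equal to its mean $q_r(y,H):=\int g\,dy^{\otimes\N}$. Given $\Theta$, the law of
$X_t$ is $Y_t^{\otimes\N}$. Hence
\[
 P(Y_{t+r}\in H\mid\F_t)=g(X_t)=q_r(Y_t,H)\quad\text{a.s.}\qedhere
\]
\end{proof}

\subsection{The Markov property of a single site}

The next proposition says that, under $\Theta$, past and future are independent
given the present.

\begin{prop}\label{prop:swap}
Almost surely,
\begin{equation}\label{eq:swap}
 \Theta(A\cap B)\,Y^a_t=\Theta(A)\,\Theta(B)
\end{equation}
for all $t\geq0$, all $a\in[k]$, and all subsets $A,B$ of $\{w_t=a\}$ with
$A\in\sigma(w_s:s\leq t)$ and $B\in\sigma(w_s:s\geq t)$.
\end{prop}

\begin{proof}
First fix $t,a,A,B$. Form $\tilde X$ from $X$ by exchanging the paths of sites
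$1$ and $2$ from time $t$ onward if $X^1_t=X^2_t$, and doing nothing otherwise.
On the event $\{X^1_t=X^2_t\}\in\F_t$ the transposition of these two sites fixes
$X_t$, so by \eqref{eq:future} the process $\tilde X$ has the same law as $X$.
The other sites are untouched, and they determine $\Theta$. Thus
$(\tilde X^1,\tilde X^2,\Theta)$ has the same law as $(X^1,X^2,\Theta)$. Since
\[
 \{\tilde X^1\in A\cap B,\ \tilde X^2_t=a\}=\{X^1\in A,\ X^2\in B\},
\]
taking conditional probabilities given $\Theta$ yields \eqref{eq:swap} almost
surely.

Outside one null set, then, \eqref{eq:swap} holds whenever $t$ is dyadic and
$A,B$ prescribe colors at finitely many dyadic times. For arbitrary $t$ and
arbitrary such cylinder sets, round every time up to a multiple of $2^{-n}$.
This keeps the times of $A$ at or before $t$ and those of $B$ at or after $t$,
and by right-continuity the indicators of the sets converge pointwise as
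$n\to\infty$. So \eqref{eq:swap} holds for all cylinder sets. Both sides are
finite measures in $A$ and in $B$, and the $\pi$--$\lambda$ theorem gives the
general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
Set $Q_{s,t}(a,b)=\Theta\{w_s=a,\,w_t=b\}/Y^a_s$ if $Y^a_s>0$, and
$Q_{s,t}(a,b)=Y^b_t$ otherwise. This matrix is stochastic and satisfies
$Y_sQ_{s,t}=Y_t$. It is $\E_{\{s,t\}}$-measurable, being almost surely a function
of the limiting frequencies of the pairs $(X^i_s,X^i_t)$. By \eqref{eq:swap},
\[
 \Theta(A\cap\{w_t=c\})=\Theta(A)\,Q_{s,t}(b,c)
\]
whenever $A\subseteq\{w_s=b\}$ belongs to $\sigma(w_r:r\leq s)$. So $\Theta$ is
the law of a Markov chain with transition matrices $Q_{s,t}$. Taking
$A=\{w_r=a,\,w_s=b\}$ and summing over $b$ shows that $Q_{r,t}$ and
$Q_{r,s}Q_{s,t}$ have the same $a$th row if $Y^a_r>0$. If $Y^a_r=0$, these rows
are $Y_t$ and $Y_sQ_{s,t}$, which are again equal.
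\end{proof}

\section{Bounded Variation}\label{sec:bv}

Fix an outcome for which the conclusion of Proposition~\ref{prop:swap} holds.
The rest of the argument is deterministic.

\begin{prop}\label{prop:local}
If $Y^a_t>0$, then $Y^a$ has bounded variation on $(t,t+\delta)$ for some
$\delta>0$. If $t>0$ and $Y^a_{t-}>0$, the same is true on $(t-\delta,t)$.
\end{prop}

\begin{proof}
Let $J$ be the interval in question and $C$ the set of paths equal to $a$
throughout $J$. As $\delta\downarrow0$, the set $C$ increases to $\{w_t=a\}$ in
the first case and to $\{w_{t-}=a\}$ in the second. So we may choose $\delta$
with $\Theta(C)>0$. For $r\in J$, let $A_r$ and $B_r$ be the sets of paths equal
to $a$ throughout $J\cap[0,r]$ and $J\cap[r,\infty)$, respectively. Then
$A_r\cap B_r=C$, and \eqref{eq:swap} reads
\[
 Y^a_r=\frac{\Theta(A_r)\,\Theta(B_r)}{\Theta(C)},\qquad r\in J.
\]
The two factors in the numerator are monotone in $r$ and take values in $[0,1]$.
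Hence the variation of $Y^a$ on $J$ is at most $2/\Theta(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)--(e)]
By compactness, a bounded function has bounded variation on a compact interval
$I$ as soon as it has bounded variation on some $(t,t+\delta)$ and, for $t>0$, on
some $(t-\delta,t)$, for each $t\in I$. It therefore suffices in (c) and (d) to
look at one side of one time $t$.

(c) At most one entry of $Y$ has limit zero on that side. The others have
bounded variation there by Proposition~\ref{prop:local}, and the entries sum to
$1$. If $k\leq2$, no point of $\Delta_k$ has two zero entries.

(d) If $Y^a$ has a positive limit on that side, apply
Proposition~\ref{prop:local} and note that $v\mapsto(v-\varepsilon)^+$ is
Lipschitz. If the limit is zero, then $(Y^a-\varepsilon)^+$ vanishes on that side
near $t$.

(e) In the given interval choose $t$ so that $Y_t$ has as many positive entries
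as possible. On a small interval $(t,t+\delta)$ these entries remain positive
and have bounded variation. By maximality, the other entries vanish there.
\end{proof}

\section{The Feller Case}\label{sec:feller}

For a Feller process, each site is itself a time-homogeneous Markov chain (cf.\
\cite{Crane14,CK}), and this rules out the behavior in
Example~\ref{ex:counter}. We include the short argument.

\begin{prop}
Let $N_T$ be the number of jumps of $X^1$ in $[0,T]$. Almost surely, the
variation of $Y$ on $[0,T]$ is at most $2E(N_T\mid\E)$. If $X$ is Feller, this
bound is finite, so that $Y$ has locally bounded variation for every $k$.
\end{prop}

\begin{proof}
We have $\|Y_t-Y_s\|_1\leq2\,\Theta\{w_s\neq w_t\}$. Summing over a partition of
$[0,T]$ gives the bound.

If $X$ is Feller, the function $x\mapsto p_t(x,\{z:z^1=b\})$ is continuous. By
\eqref{eq:kernel} it is invariant under the permutations that fix site $1$.
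Under these permutations, a coloring with $x^1=a$ that uses every color
infinitely often has a dense orbit in $\{z:z^1=a\}$. The function therefore
depends only on $x^1$. So $X^1$ is a time-homogeneous Markov chain on a finite
set with cadlag paths. Its jump rates are bounded, and $EN_T<\infty$.
\end{proof}

\end{document}
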